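\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cJ{\mathcal{J}}
\def\pa{\partial}
\def\om{\omega}
\def\e{\varepsilon}
\def\f{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A Direct Proof of the Wellposedness of Second Order Master Equations with Nonsmooth Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
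\maketitle

\begin{abstract}
Mou and Zhang proved that the master equation of a monotone mean field game with common noise is globally wellposed for data that are not differentiable in the measure, in the sense of good, weak and weak-viscosity solutions. We give a short proof of this theorem. The mean field game system is written as two Duhamel formulas, valid along every path of the common noise. The estimates then follow from the gradient bound for the heat kernel and from a duality identity which is an instance of Fubini's theorem. Each of the three notions is compared directly with the Duhamel formulas. The proof also gives somewhat more: good and weak solutions exist globally without Lipschitz continuity of the spatial gradients of the couplings, and they depend on the data in a Lipschitz way.
\end{abstract}

\noindent{\bf Keywords.} Mean field game, master equation, common noise, mild solutions, good solutions, weak solutions, weak-viscosity solutions

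\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 49N80, 35Q89, 91A16, 60H30

\section{Introduction}

\subsection{Literature review}
The value of a mean field game \cite{HMC,LL}, as a function of the time $t$, the state $x$ of one player and the distribution $\mu$ of the others, formally solves Lions' master equation. With a common noise of intensity $\beta\ge0$, this is
\begin{equation}\label{master}
\begin{gathered}
\pa_tV+\tfrac{1+\beta^2}{2}\Delta_xV+H(x,\pa_xV)+F(x,\mu)+\cM V=0,\qquad V(T,\cdot,\cdot)=G,\\
\cM V:=\int\Big[\tfrac{1+\beta^2}{2}\tr\pa_y\pa_\mu V+\beta^2\tr\pa_x\pa_\mu V+\pa_\mu V\cdot\pa_pH\big(y,\pa_xV(t,y,\mu)\big)\Big]\mu(dy)\\
+\tfrac{\beta^2}{2}\iint\tr\pa_{\mu\mu}V\,\mu(dy)\mu(dy'),
\end{gathered}
\end{equation}
where $\pa_\mu V=\pa_\mu V(t,x,\mu,y)$ is the Lions derivative. Global classical solutions for smooth monotone data were constructed by Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL} and Carmona-Delarue \cite{CD2}.

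Mou-Zhang \cite{MZ} removed all differentiability in $\mu$. They introduced good, weak and weak-viscosity solutions, and proved existence, uniqueness, equivalence and stability. Their solution is built from McKean-Vlasov forward-backward SDEs, with separate arguments for the Lipschitz estimate and for stability. To show that it is a weak or weak-viscosity solution, they mollify the data on Wasserstein space, solve the mollified equation classically and pass to the limit. The proof also draws on the theory of backward SPDEs \cite{MYZ} and on the comparison theorem for path dependent PDEs \cite{RTZ}. Li-Liu-Mou-Wu \cite{LLMW} recently extended this program to games of controls, again through forward-backward SDEs and mollification.

Other notions have appeared since \cite{MZ}. Monotone solutions are studied by Bertucci \cite{B} and Cardaliaguet-Souganidis \cite{CS}. Closest to our construction are the Lipschitz solutions of Bertucci-Lasry-Lions \cite{BLL}, which are fixed points of a Feynman-Kac formula for $\pa_xV$. Bertucci-Meynard \cite{BM} continue them globally under monotonicity, and also make use of the heat kernel and of a singular Gronwall lemma. These two papers and \cite{LLMW} cover models which we do not, but they work with data whose spatial gradients are Lipschitz continuous.

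\subsection{The main results and contributions of this paper}
We give a new proof of the wellposedness theorem of \cite{MZ}, that is, of Theorems 5.3, 5.6, 6.2 and 7.5 there, together with the regularity in Theorem 4.4. (Numbers and definitions refer to the arXiv text.) No result of \cite{MZ} is used. The simplification has three sources.

First, we write the backward equation as a Duhamel formula under a conditional expectation, so that its martingale integrand is no longer an unknown. The forward equation is a Duhamel formula as well. Substituting one into the other gives their duality, with no regularity to check.

Second, by this duality the $\cW_1$-stability of the forward equation is the gradient estimate for the backward one, and it holds for drifts that are merely bounded. No bound on $\pa_{xx}V$ is needed. One pair of inequalities, \eqref{back} and \eqref{forw}, then yields uniqueness, stability and the global Lipschitz bound.

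Third, weak and weak-viscosity solutions are identified directly with the resulting \emph{mild} solution, without mollification, calculus on Wasserstein space or a comparison theorem. Smooth data occur only for good solutions, whose definition mentions them. The classical solvability required by that definition is quoted from \cite{CD2} in \cite{MZ}. We prove it in the Appendix, since the length of the time interval matters.

Several ingredients are borrowed. The translation along the common noise and the use of the Lasry-Lions identity \cite{LL} for Lipschitz bounds are from \cite{CDLL}. Continuing a local solution by means of such a bound is the strategy of \cite{CD2,MZ}. Mild backward stochastic equations go back to Hu-Peng \cite{HP}; see \cite{FGS} for mild formulations in mean field games. Our mollifier is that of Cosso-Martini \cite{CM}. Optimal stopping was brought to path dependent viscosity solutions in \cite{EKTZ}, and implicit function arguments for master equations appear in \cite{Bessi}.

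A few points in the definitions of \cite{MZ} must be specified or corrected for the theorem to hold; see Remarks \ref{rem-good} and \ref{rem-visc}. We do not treat the other subjects of \cite{MZ}, namely the Nash system and the formulas for $\pa_\mu V$.

Section \ref{sect-main} states the theorem. Sections \ref{sect-est} and \ref{sect-mild} construct the mild solution, and Sections \ref{sect-good}--\ref{sect-visc} treat the three notions in turn.

\subsection{Some notations used in the paper}
\begin{itemize}
\item $\cP_q$ is the set of probability measures on $\R^d$ with finite $q$-th moment $\|\mu\|_q^q$, with Wasserstein distance $\cW_q$. The set $\cP_2^M:=\{\|\mu\|_2\le M\}$ is compact under $\cW_1$. Continuity and Lipschitz continuity in $\mu$ refer to $\cW_1$, and Lipschitz functions on $\cP_2$ are extended to $\cP_1$.
\item $\Theta:=[0,T]\times\R^d\times\cP_2$ and $D_R:=\{(x,z)\in\R^d\times\R^d:|z|\le R\}$.
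\item $C^0_{Lip}(\Theta)$ consists of the continuous $V$ that are Lipschitz in $(x,\mu)$, uniformly in $t$. Such a $V$ is in $C^{0,1-}(\Theta)$ if $\pa_xV(t,\cdot,\cdot)$ exists and is continuous for each $t$, and in $C^{0,2-}(\Theta)$ if $\pa_xV\in C^0_{Lip}(\Theta)$.
\item $\nabla:=\pa_x$; $\|\f\|$ and $\Lip(\f)$ are the supremum and the Lipschitz constant in $x$; $\la\f,\mu\ra:=\int\f\,d\mu$.
\item $|\Phi|_*:=\sup_{\mu\in\cP_2}\|\Phi(\cdot,\mu)\|/(1+\|\mu\|_2^2)$ and $|H|_R:=\sup_{D_R}(|H|+|\pa_pH|)$.
\end{itemize}

\section{Preliminaries and the main results}\label{sect-main}

\subsection{The mean field game system}
The common noise $B^0_t(\om)=\om_t$ is the canonical process on Wiener space, with natural filtration $(\cF_t)$, and $B$ is an independent Brownian motion. Put $B^t_s:=B_s-B_t$ and $B^{0,t}_s:=B^0_s-B^0_t$. Let $\om\otimes_tB^0$ be the path which follows $\om$ until $t$ and then has the increments of $B^0$. We use the version
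\[
\E_t[\eta](\om):=\E[\eta(\om\otimes_tB^0)]
\]
of the conditional expectation, for which the tower property holds at every $\om$. A \emph{field} is a Borel function $w_t(x)=w(t,x,\om)$ that depends on $\om$ only through $\om_{\cdot\wedge t}$. Identities between fields hold for every $\om$, unless we say otherwise.

The characteristics of \eqref{master} are
\begin{align}
d\rho_t&=\big[\tfrac{1+\beta^2}{2}\Delta\rho_t-\dv(b_t\rho_t)\big]dt-\beta\nabla\rho_t\cdot dB^0_t,\label{FP}\\
du_t&=-\big[\tfrac{1+\beta^2}{2}\Delta u_t+\beta\dv v_t+f_t\big]dt+v_t\cdot dB^0_t,\label{HJ}
\end{align}
with the coupling
\begin{equation}\label{couple}
u_t=V(t,\cdot,\rho_t),\qquad b_t=\pa_pH(\cdot,\nabla u_t),\qquad f_t=H(\cdot,\nabla u_t)+F(\cdot,\rho_t).
\end{equation}

\subsection{Technical conditions and the main results}
\begin{assum}\label{A1}
$F,G:\R^d\times\cP_1\to\R$ are $L_1$-Lipschitz, and $\pa_xF,\pa_xG$ exist and are continuous.
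\end{assum}
\begin{assum}\label{A2}
$\pa_xF$ and $\pa_xG$ are Lipschitz in $(x,\mu)$.
\end{assum}
\begin{assum}\label{A3}
$H\in C^1$, the derivatives $\pa_xH,\pa_pH$ are bounded and Lipschitz on each $D_R$, and $|\pa_xH(x,z)|\le L_1(1+|z|)$.
\end{assum}
\begin{assum}\label{A4}
For each $R$ there is $c_R>0$ such that, whenever $|z|,|z'|\le R$,
\[
H(x,z')-H(x,z)-\pa_pH(x,z)\cdot(z'-z)\ge c_R|z'-z|^2 .
\]
\end{assum}
\begin{assum}\label{A5}
$F$ and $G$ are monotone: $\la\Phi(\cdot,\mu)-\Phi(\cdot,\nu),\mu-\nu\ra\le0$ for $\Phi=F,G$.
\end{assum}

These are the conditions of \cite{MZ}, except that Assumption \ref{A3} is weaker: there one also needs $\limsup_{|z|\to\infty}\|\pa_xH(\cdot,z)\|/|z|<1/T$. Assumptions \ref{A1} and \ref{A3} are in force throughout. The three notions of solution are recalled in Definitions \ref{def-good}, \ref{def-weak} and \ref{def-visc}.

\begin{thm}\label{main}
(i) Equation \eqref{master} has at most one good solution. A function in $C^{0,1-}(\Theta)$ is a weak solution if and only if it is a good solution. A function in $C^{0,2-}(\Theta)$ is a weak-viscosity solution if and only if it is a good solution.

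(ii) There is $\delta_1>0$, depending only on $d,\beta$ and the constants in Assumptions \ref{A1} and \ref{A3}, with the following property. If $T\le\delta_1$, or if Assumptions \ref{A4} and \ref{A5} hold, then a good solution $V$ exists. It belongs to $C^{0,1-}(\Theta)$, so it is also the unique weak solution, and
\begin{equation}\label{time}
|V(t,x,\mu)-V(s,x,\mu)|\le C|t-s|^{1/2}+C\big(1+|F(x,\mu)|+|H(x,0)|\big)|t-s|.
\end{equation}
Under Assumptions \ref{A4} and \ref{A5}, each $V(t,\cdot,\cdot)$ is monotone.

(iii) If in (ii) Assumption \ref{A2} also holds, then $V\in C^{0,2-}(\Theta)$, so it is the unique weak-viscosity solution, and $|\pa_xV(t,x,\mu)-\pa_xV(s,x,\mu)|\le C|t-s|^{1/2}$.

(iv) If two sets of data satisfy the hypotheses of (ii) with the same constants, then for some $C$ and $R$ depending only on these constants, $d$, $\beta$ and $T$,
\begin{equation}\label{stab}
\sup_t|V^1(t)-V^2(t)|_*\le C\big(|F^1-F^2|_*+|G^1-G^2|_*+|H^1-H^2|_R\big).
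\end{equation}
\end{thm}

\begin{rem}\label{rem-star}
If $\Phi_n$ are uniformly Lipschitz and converge to $\Phi$ uniformly on each $\R^d\times\cP_2^M$, then $|\Phi_n-\Phi|_*\to0$, because $\|(\Phi_n-\Phi)(\cdot,\mu)\|\le C(1+\|\mu\|_2)$. The assumptions pass to the limit under the convergence of Definition \ref{def-good}. So (iv) contains the stability theorem of \cite{MZ}.
\end{rem}

Theorem \ref{thm-mild} proves the assertions on existence, uniqueness, regularity and stability for mild solutions. Theorems \ref{thm-good}, \ref{thm-weak} and \ref{thm-visc} show that each of the three notions is equivalent to the mild one. Together they prove Theorem \ref{main}.

\section{Some estimates for the forward and backward equations}\label{sect-est}

Fix $0\le t_0<t_1\le T$. For $t<s$, define the heat semigroup along the path $\om$ by
\[
Q_{t,s}\f(x):=\int\f\big(x+y+\beta(\om_s-\om_t)\big)\,N(0,(s-t)I_d)(dy).
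\]
Then $Q_{t,s}=Q_{t,r}Q_{r,s}$ and
\begin{equation}\label{heat}
\|\nabla Q_{t,s}\f\|\le\Lip(\f),\qquad\|\nabla Q_{t,s}\f\|\le(s-t)^{-1/2}\|\f\|.
\end{equation}

Let $b$ be a vector field bounded by $K$, and let $\rho_{t_0}$ be $\cF_{t_0}$-measurable with values in $\cP_2$. The mild form of \eqref{FP} is
\begin{equation}\label{mF}
\la\f,\rho_t\ra=\la Q_{t_0,t}\f,\rho_{t_0}\ra+\int_{t_0}^t\la b_r\cdot\nabla Q_{r,t}\f,\rho_r\ra\,dr\qquad\text{for all bounded Borel }\f.
\end{equation}
By \eqref{heat}, the right side is a contraction for the norm $\sup_te^{-\kappa t}\|\rho_t\|_{TV}$ when $\kappa$ is large. So for each $\om$ there is a unique solution, and it is adapted as the limit of the Picard iterates. We call it the \emph{flow with drift $b$}.

For frozen $\om$, Girsanov's theorem gives a weak solution of $dX_t=b_t(X_t)dt+dB_t+\beta d\om_t$ with initial law $\rho_{t_0}$. It\^o's formula for $Q_{r,t}\f(X_r)$ shows that its law solves \eqref{mF}. Hence $\rho_t\in\cP_2$, \eqref{mF} extends to $\f$ of linear growth, the flow can be restarted at any time, and
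\begin{equation}\label{mom}
\cW_2\big(\rho_s,\rho_t*\delta_{\beta(\om_s-\om_t)}\big)\le C\sqrt{s-t},\qquad t\le s.
\end{equation}

The mild form of \eqref{HJ}, with terminal value $g$, is
\begin{equation}\label{mB}
w_t=\E_t\Big[Q_{t,t_1}g+\int_t^{t_1}Q_{t,s}f_s\,ds\Big].
\end{equation}
In all our uses, $\Lip(g)$ is bounded, $f$ is the sum of a bounded field and a uniformly Lipschitz one, and $g(0),f_s(0)$ grow at most linearly in the path after $t_0$. By \eqref{heat}, $w_t$ is then $C^1$ for $t<t_1$, its gradient is bounded, and one may differentiate under the integrals. By the tower property, \eqref{mB} remains true with $(t_1,g)$ replaced by $(r,w_r)$ for $t\le r\le t_1$.

\begin{lem}[Duality]\label{lem-dual}
Let $w$ satisfy \eqref{mB}.

(i) If $\rho$ is a flow with drift $b$, then
\begin{equation}\label{dual}
\la w_t,\rho_t\ra=\E_t\Big[\la g,\rho_{t_1}\ra+\int_t^{t_1}\la f_s-b_s\cdot\nabla w_s,\rho_s\ra\,ds\Big].
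\end{equation}

(ii) Fix $\om$ up to time $t_0$, and let $(B,B^0)$ be a Brownian motion after $t_0$ in some filtration $(\cG_t)$. If $dX=\lambda\,dt+dB+\beta dB^0$, with $\lambda$ bounded and progressive and $X_{t_0}$ integrable, then $w_t(X_t)+\int_{t_0}^t(f_s-\lambda_s\cdot\nabla w_s)(X_s)ds$ is a martingale.
\end{lem}
\begin{proof}
(i) Put $\zeta_r:=Q_{r,t_1}g+\int_r^{t_1}Q_{r,s}f_sds$, so that $w_r=\E_r\zeta_r$. Apply \eqref{mF}, started at $t$, to $g$ and to each $f_s$. Fubini's theorem gives
\[
\la g,\rho_{t_1}\ra+\int_t^{t_1}\la f_s,\rho_s\ra\,ds=\la\zeta_t,\rho_t\ra+\int_t^{t_1}\la b_r\cdot\nabla\zeta_r,\rho_r\ra\,dr .
\]
Take $\E_t$. Since $b_r$ and $\rho_r$ are $\cF_r$-measurable, $\zeta_r$ may be replaced by $w_r$.

(ii) $B$ remains a Brownian motion when the whole path of $B^0$ is added to the filtration. Conditionally on $\cG_t$ and that path, It\^o's formula shows that
\[
\f(X_s)-Q_{t,s}\f(X_t)-\int_t^s\lambda_r\cdot\nabla Q_{r,s}\f(X_r)\,dr
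\]
has mean zero, first for smooth $\f$ and then by approximation for $\f=g,f_s$. This replaces \eqref{mF}, and the computation in (i) gives $w_t(X_t)=\E[g(X_{t_1})+\int_t^{t_1}(f_s-\lambda_s\cdot\nabla w_s)(X_s)ds\,|\,\cG_t]$.
\end{proof}

\begin{lem}\label{lem-back}
Let $w$ satisfy \eqref{mB} with $|f_s|\le K|\nabla w_s|+e_s$, where $e\ge0$ is an adapted process. Let $[g]_t$ denote either $\Lip(g)$ or $(t_1-t)^{-1/2}\|g\|$. Then, with $C=C(K,T)$,
\[
\|w_t\|\le\E_t\Big[\|g\|+\int_t^{t_1}e_s\,ds\Big],\qquad\|\nabla w_t\|\le C\,\E_t\Big[[g]_t+\int_t^{t_1}\frac{e_s}{\sqrt{s-t}}\,ds\Big].
\]
\end{lem}
\begin{proof}
Choose a field $b$ parallel to $\nabla w$ with $|b|\le K$ and $|f-b\cdot\nabla w|\le e$. The first bound is \eqref{dual} for the flow with drift $b$ started from $\delta_x$ at time $t$.

For the second, put $y(r):=\E_t\|\nabla w_r\|$ and $a(r):=\E_t\big[[g]_r+\int_r^{t_1}(s-r)^{-1/2}e_sds\big]$. By \eqref{heat}, $y(r)\le a(r)+K\int_r^{t_1}(s-r)^{-1/2}y(s)ds$. Iterating this inequality (the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}) gives $y(t)\le a(t)+C\int_t^{t_1}(r-t)^{-1/2}a(r)dr$. The last integral is at most $Ca(t)$, because $\int_t^s(r-t)^{-1/2}(s-r)^{-1/2}dr=\pi$.
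\end{proof}

\begin{lem}\label{lem-forw}
Let $\rho^1,\rho^2$ be flows with drifts $b^1,b^2$ bounded by $K$. Then, with $C=C(K,T)$,
\[
\cW_1(\rho^1_t,\rho^2_t)\le C\Big[\cW_1(\rho^1_{t_0},\rho^2_{t_0})+\int_{t_0}^t\la|b^1_s-b^2_s|,\rho^1_s\ra\,ds\Big].
\]
\end{lem}
\begin{proof}
Freeze $\om$. Lemmas \ref{lem-dual}(i) and \ref{lem-back} hold, with the same proofs, when all conditional expectations are deleted. Given $\f$ with $\Lip(\f)\le1$, solve $w_s=Q_{s,t}\f+\int_s^tQ_{s,r}(b^2_r\cdot\nabla w_r)dr$ by Picard iteration on $\nabla w$. Lemma \ref{lem-back} gives $\|\nabla w_s\|\le C$. Subtracting the identities \eqref{dual} for $\rho^1$ and $\rho^2$, we get
\[
\la\f,\rho^1_t-\rho^2_t\ra=\la w_{t_0},\rho^1_{t_0}-\rho^2_{t_0}\ra+\int_{t_0}^t\la(b^1_s-b^2_s)\cdot\nabla w_s,\rho^1_s\ra\,ds .
\]
Take the supremum over $\f$.
\end{proof}

We now solve the nonlinear backward equation. Given an $\cF_{t_0}$-measurable initial measure $\mu$, call an adapted $\cP_1$-valued process $\rho$ \emph{admissible} if $\cW_1(\rho_t,\mu*\delta_{\beta(\om_t-\om_{t_0})})$ is bounded in $(t,\om)$. Flows started from $\mu$ are admissible by \eqref{mom}. Let $\Phi$ be a $\Lambda$-Lipschitz terminal cost, and put
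\[
R:=(\Lambda+2L_1T)e^{L_1T}.
\]
From now on, $C$ may depend on $d,\beta,T,L_1,\Lambda$ and on the constants of $H$ on $D_R$.

\begin{prop}\label{prop-HJ}
For admissible $\rho$, there is a unique field $u=u[\rho]$ with bounded gradient that solves \eqref{mB} with $g=\Phi(\cdot,\rho_{t_1})$ and $f=H(\cdot,\nabla u)+F(\cdot,\rho)$. It satisfies $\|\nabla u_t\|\le R$ and $\Lip(\nabla u_t)\le C(t_1-t)^{-1/2}$. If $\pa_x\Phi$ is Lipschitz, then $\Lip(\nabla u_t)$ is bounded.
\end{prop}
\begin{proof}
Replace $H(x,z)$ by $H(x,\Pi z)$, where $\Pi$ is the projection on a ball of radius $R'\ge R$. This Hamiltonian is Lipschitz in $z$, with some constant $K$. By \eqref{heat}, the gradient of \eqref{mB} is a fixed point equation for $p=\nabla u$, and it is a contraction for the norm $\sup_{t,\om}e^{\kappa t}\|p_t\|$ once $K\sqrt{\pi/\kappa}<1$. So the truncated equation has a unique solution $u$.

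Let $\ell(t):=\sup_{s\ge t,\,\om}\Lip(u_s)$. For $h\in\R^d$, Lemma \ref{lem-back} applies to $w=u(\cdot+h)-u$ with $\|g\|\le\Lambda|h|$ and $e_s=L_1|h|(2+\ell(s))$. Its first bound gives $\ell(t)\le\Lambda+L_1\int_t^{t_1}(2+\ell(s))ds$, hence $\ell\le R$. The truncation is thus inactive. Since $R'$ is arbitrary, existence and uniqueness follow. The second bound, applied to the same $w$, gives the estimates on $\Lip(\nabla u_t)$.
\end{proof}

\section{The mild solution of master equations}\label{sect-mild}

\begin{defn}\label{def-mild}
An \emph{equilibrium} on $[t_0,t_1]$ with terminal cost $\Phi$ is a pair $(u,\rho)$ such that $u=u[\rho]$ and $\rho$ is a flow with drift $\pa_pH(\cdot,\nabla u)$.

A function $V$ of class $C^0_{Lip}$ on $[t_*,t_1]\times\R^d\times\cP_2$ is a \emph{mild solution} there if, for every $t_0\in[t_*,t_1)$ and every $\cF_{t_0}$-measurable initial measure, there is an equilibrium on $[t_0,t_1]$ with terminal cost $V(t_1)$ such that $u_t=V(t,\cdot,\rho_t)$ for all $t$. A mild solution of \eqref{master} is a mild solution on $[0,T]$ with $V(T)=G$.
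\end{defn}

Both \eqref{mF} and \eqref{mB} can be split at an intermediate time. Hence mild solutions can be restricted to subintervals, and mild solutions on adjacent intervals that agree at the common endpoint can be concatenated.

The next proposition is the central estimate.

\begin{prop}\label{prop-key}
Let $(u^i,\rho^i)$, $i=1,2$, be equilibria on $[t_0,t_1]$ for data $(F^i,H^i,\Phi^i)$ with the same constants. Put $\tau:=t_1-t_0$, $w:=u^1-u^2$, and
\[
\begin{gathered}
W:=\cW_1(\rho^1_{t_0},\rho^2_{t_0}),\qquad S:=\sup_t\E_{t_0}\cW_1(\rho^1_t,\rho^2_t),\\
\e:=|H^1-H^2|_R+\big(|F^1-F^2|_*+|\Phi^1-\Phi^2|_*\big)\big(1+\|\rho^2_{t_0}\|_2^2\big).
\end{gathered}
\]
There is $\delta=\delta(\Lambda)>0$, depending on the same quantities as $C$, such that
\begin{equation}\label{key}
S+\|w_{t_0}\|+\sqrt\tau\,\|\nabla w_{t_0}\|\le C(W+\e)
\end{equation}
in each of the following cases:

(a) $\tau\le\delta$;

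(b) the two sets of data coincide, $F$ and $\Phi$ are monotone, and Assumption \ref{A4} holds. In this case we also have $\la w_{t_0},\rho^1_{t_0}-\rho^2_{t_0}\ra\le0$.
\end{prop}
\begin{proof}
By \eqref{mom}, $S<\infty$. Lemma \ref{lem-back} applies to $w$ with $\E_{t_0}\|g\|+\E_{t_0}e_s\le C(S+\e)$, and the two drifts $b^1,b^2$ differ by at most $C|\nabla w|+\e$. So Lemmas \ref{lem-back} and \ref{lem-forw} give
\begin{gather}
\E_{t_0}\|w_t\|+\sqrt{t_1-t}\;\E_{t_0}\|\nabla w_t\|\le C(S+\e),\label{back}\\
S\le C\Big(W+\e+\E_{t_0}\int_{t_0}^{t_1}\la|\nabla w_t|,\rho^1_t\ra\,dt\Big).\label{forw}
\end{gather}
By \eqref{back}, it suffices to bound $S$.

(a) Inserting \eqref{back} into \eqref{forw} gives $S\le C(W+\e)+C\sqrt\delta\,S$. Choose $\delta$ with $C\sqrt\delta\le\frac12$.

(b) Here $\e=0$. With $p^i:=\nabla u^i$, convexity gives
\[
H(\cdot,p^1)-H(\cdot,p^2)-b^1\cdot\nabla w\le-c_R|\nabla w|^2,\qquad H(\cdot,p^1)-H(\cdot,p^2)-b^2\cdot\nabla w\ge0 .
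\]
Write \eqref{dual} for $(w,\rho^1)$ and for $(w,\rho^2)$, and subtract. The terms containing $F$ and $\Phi$ are nonpositive by monotonicity. Therefore
\[
\la w_{t_0},\rho^1_{t_0}-\rho^2_{t_0}\ra\le-c_RD^2,\qquad\text{where }D^2:=\E_{t_0}\int_{t_0}^{t_1}\la|\nabla w_t|^2,\rho^1_t\ra\,dt .
\]
By \eqref{back}, $c_RD^2\le\|\nabla w_{t_0}\|W\le C\tau^{-1/2}SW$. Now \eqref{forw} and the Cauchy-Schwarz inequality give
\[
S\le C(W+\sqrt\tau D)\le C\big(W+\sqrt{SW}\big),
\]
and so $S\le CW$.
\end{proof}

\begin{thm}\label{thm-mild}
(i) If $\Phi$ is $\Lambda$-Lipschitz and $t_1-t_*\le\delta(\Lambda)$, there is a mild solution on $[t_*,t_1]$ with $V(t_1)=\Phi$, whose Lipschitz constant is at most $C$.

(ii) Any two $\Lambda$-Lipschitz mild solutions on the same interval, for data with the same constants, satisfy \eqref{stab} with $G^i:=V^i(t_1)$. In particular, mild solutions are unique.

(iii) Every mild solution satisfies \eqref{time}, and $\pa_xV(t,\cdot,\cdot)$ is Lipschitz with constant $C(t_1-t)^{-1/2}$.

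(iv) Under Assumptions \ref{A4} and \ref{A5}, \eqref{master} has a mild solution for every $T$. Its Lipschitz constant depends only on $d,\beta,T$ and the constants in the assumptions, and each $V(t,\cdot,\cdot)$ is monotone.

(v) Let Assumption \ref{A2} hold, and let either $T\le\delta(L_1)$ or the conditions of (iv) hold. Then $\pa_xV$ is uniformly Lipschitz in $(x,\mu)$ and H\"older-$\frac12$ in $t$.
\end{thm}
\begin{proof}
(i) Fix $t_0$ and an initial measure. The admissible processes form a complete space for $\mathbf d(\rho,\rho'):=\sup_{t,\om}\cW_1(\rho_t,\rho'_t)$. Let $\Gamma\rho$ be the flow with drift $\pa_pH(\cdot,\nabla u[\rho])$. Lemma \ref{lem-back} gives $\|\nabla u_t[\rho]-\nabla u_t[\rho']\|\le C(t_1-t)^{-1/2}\mathbf d(\rho,\rho')$. By Lemma \ref{lem-forw}, after decreasing $\delta$,
\begin{equation}\label{contr}
\mathbf d(\Gamma\rho,\Gamma\rho')\le C\sqrt\delta\,\mathbf d(\rho,\rho')\le\tfrac12\mathbf d(\rho,\rho').
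\end{equation}
So there is a unique equilibrium.

If the initial measure is a constant $\mu$, then $\Gamma$ preserves the processes that depend only on the increments of $\om$ after $t_0$. Hence $u_{t_0}$ is deterministic, and we call it $V(t_0,\cdot,\mu)$. It is Lipschitz by Proposition \ref{prop-HJ} and \eqref{key}.

Now take any equilibrium $(u,\rho)$ and any $(t,\om)$. On $[t,t_1]$, compare it with the equilibrium started from the constant measure $\rho_t(\om)$. At this $\om$ we have $W=0$, so \eqref{key} gives $u_t=V(t,\cdot,\rho_t)$.

Finally, for the equilibrium started from $(t,\mu)$ and for $s\ge t$, \eqref{mB} reads
\begin{equation}\label{DPP}
V(t,\cdot,\mu)=\E\Big[Q_{t,s}V(s,\cdot,\rho_s)+\int_t^sQ_{t,r}f_r\,dr\Big].
\end{equation}
With \eqref{mom} and the Lipschitz bound this gives \eqref{time}. In particular $V$ is continuous.

(ii) Cut the interval into pieces $[t',t'']$ of length at most $\delta(\Lambda)$. On each piece, \eqref{key} with $W=0$ gives
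\[
\sup_{t'\le t\le t''}|V^1(t)-V^2(t)|_*\le C\big(|V^1(t'')-V^2(t'')|_*+|F^1-F^2|_*+|H^1-H^2|_R\big).
\]
Iterate backward.

(iii) Estimate \eqref{time} follows from \eqref{DPP} as above. For the gradient, apply Proposition \ref{prop-HJ} and \eqref{key} on $[t,(t+\delta)\wedge t_1]$.

(iv) Suppose that a mild solution with $V(T)=G$ exists on $[t_*,T]$. Apply Propositions \ref{prop-HJ} and \ref{prop-key}(b) on $[t_0,T]$, $t_0\ge t_*$, with $\Phi=G$. They show that $V(t_0)$ is monotone and $\Lambda_*$-Lipschitz, where $\Lambda_*$ does not depend on $t_0$ or $t_*$. By (i), the solution extends backward by the fixed length $\delta(\Lambda_*)$. Finitely many steps reach $t=0$.

(v) The Lipschitz bound in $x$ is in Proposition \ref{prop-HJ}. For the bound in $\mu$, take two equilibria on $[t_0,T]$ and use Lemma \ref{lem-back} with $[g]_t=\Lip(g)\le C\cW_1(\rho^1_T,\rho^2_T)$. This gives $\|\nabla w_{t_0}\|\le CS\le CW$. For the bound in $t$, differentiate \eqref{DPP} and use \eqref{mom} and $\|\nabla Q_{t,r}f_r\|\le C(r-t)^{-1/2}$.
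\end{proof}

In Theorem \ref{main} we take $\delta_1:=1\wedge\delta(L_1)$, with $\delta$ computed for $T=1$. The following criterion will be used to recognize mild solutions.

\begin{lem}\label{lem-crit}
Let $V\in C^0_{Lip}$ on $[t_*,t_1]$, and let $\pa_xV(t,x,\cdot)$ be Lipschitz with a constant $k(t)$ that is integrable in $t$. Then from each initial condition, and for each $\om$, there is a unique flow $\rho$ with drift $\pa_pH(\cdot,\pa_xV(t,\cdot,\rho_t))$. It is adapted, and we call it the \emph{$V$-flow}. Moreover, $V$ is a mild solution if \eqref{DPP} holds with $s=t_1$ for all $(t,\mu)$, where $\rho$ is the $V$-flow from $(t,\mu)$ and $f$ is given by \eqref{couple}.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem-forw}, by Picard iteration and Gronwall's lemma. By uniqueness, for any $V$-flow $\rho$, the process $\rho(\om\otimes_t\cdot)$ is the $V$-flow from $(t,\rho_t(\om))$. So \eqref{DPP} at $(t,\rho_t(\om))$ is exactly \eqref{mB} for $u=V(\cdot,\cdot,\rho)$ at $(t,\om)$.
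\end{proof}

\begin{rem}
In \cite{MZ}, $V$ is defined through forward-backward SDEs. It is the same function. Indeed, let $u=u[\rho]$ and let $X$ be as in Lemma \ref{lem-dual}(ii). That lemma still applies after any bounded Girsanov change of the drift of $B$, which forces the $dB$-integrand of $u_t(X_t)$ to be $\nabla u_t(X_t)$. Thus $(Y,Z)=(u,\nabla u)(X)$ solves
\[
dY=-[F(X,\rho)+H(X,Z)-\lambda\cdot Z]dt+Z\cdot dB+Z^0\cdot dB^0,\qquad Y_T=G(X_T,\rho_T),
\]
and it is the only solution with bounded $Z$. Take $\lambda=\pa_pH(X,Z)$; the forward SDE is strongly wellposed by Proposition \ref{prop-HJ}. We see that the solutions of the McKean-Vlasov system of \cite{MZ} with bounded $Z$ correspond to equilibria. Taking $\lambda=0$ gives the formula $V=Y^{x,\xi}_{t_0}$ of \cite{MZ}.
\end{rem}

\section{The good solution of master equations}\label{sect-good}

We call $H$ \emph{smooth} if all its derivatives of positive order are bounded on each $D_R$. We call $\Phi(x,\mu)$ \emph{smooth} if it has linear functional derivatives $\frac{\delta^j\Phi}{\delta\mu^j}(x,\mu,y_1,\dots,y_j)$ of all orders, and if $\pa_x\Phi$ and $\pa_{y_1}\cdots\pa_{y_j}\frac{\delta^j\Phi}{\delta\mu^j}$, $j\ge1$, are bounded and continuous together with all their derivatives in $(x,y)$. A \emph{classical solution} satisfies \eqref{master} pointwise; the derivatives that occur there, and $\pa_{xx}V$, are continuous, and all but $\pa_tV$ are bounded.

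\begin{defn}\label{def-good}
A sequence of smooth data $(F_n,H_n,\Phi_n)$ \emph{approximates} $(F,H,\Phi)$ if it satisfies Assumptions \ref{A1} and \ref{A3} with constants independent of $n$, and if $F_n,\Phi_n,\pa_xF_n,\pa_x\Phi_n$ converge to $F,\Phi,\pa_xF,\pa_x\Phi$ uniformly on each $\R^d\times\cP_2^M$, while $H_n,\pa_xH_n,\pa_pH_n$ converge to $H,\pa_xH,\pa_pH$ uniformly on each $D_R$.

A function $V\in C^0_{Lip}(\Theta)$ with $V(T)=G$ is a \emph{good solution} if, for all $t_0<t_1$ and every sequence approximating $(F,H,V(t_1))$, there is $\delta'\in(0,t_1-t_0]$ such that the master equations with these data have classical solutions $V_n$ on $[t_1-\delta',t_1]$, and $V_n\to V$ pointwise there.
\end{defn}

\begin{rem}\label{rem-good}
(i) The meaning of ``sufficiently smooth'' and the growth of classical solutions are left open in \cite{MZ}, and we have fixed them above. Some growth condition is needed, already for the heat equation. The equicontinuity of $\pa_xF_n,\pa_x\Phi_n$ on compact sets, also required in \cite{MZ}, follows from their convergence.

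(ii) Suppose that $\pa_xF$ or $\pa_xG$ fails to be uniformly continuous on some $\R^d\times\cP_2^M$, which cannot happen under Assumption \ref{A2}. Then $(F,H,G)$ has no approximating sequence, and the definition is void at $t_1=T$. In this case only, we let $\pa_xF_n$ and $\pa_x\Phi_n$ converge locally uniformly in $x$.
\end{rem}

The following fact about smooth data is proved in the Appendix.

\begin{prop}\label{prop-smooth}
For smooth data, every classical solution is mild, and the local mild solution of Theorem \ref{thm-mild}(i) is classical.
\end{prop}

\begin{thm}\label{thm-good}
A function $V\in C^0_{Lip}(\Theta)$ is a good solution if and only if it is a mild solution of \eqref{master}.
\end{thm}
\begin{proof}
{\it Step 1.} Let $(F_n,H_n,\Phi_n)$ approximate $(F,H,\Phi)$. By Theorem \ref{thm-mild}(i), the corresponding mild solutions exist on a common interval $[t_1-\delta,t_1]$ and are uniformly Lipschitz. They are classical by Proposition \ref{prop-smooth}. By Theorem \ref{thm-mild}(ii) and Remark \ref{rem-star}, they converge to the mild solution for $(F,H,\Phi)$. Taking $\Phi=V(t_1)$, we see that a mild solution is good.

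{\it Step 2.} We construct an approximating sequence when $\Phi=G$ or $\pa_x\Phi$ is Lipschitz. Let $H_n$ be the convolution of $H$ with a compactly supported mollifier. This preserves Assumption \ref{A3}, and also the stronger condition of \cite{MZ} if $H$ satisfies it. Following \cite{CM}, take independent $\xi_i\sim\mu$ and $Z_i\sim N(0,I_d)$, and put
\[
\Phi_n(x,\mu):=\E\,\Phi(x+Z_0/n,\mu_n),\qquad\mu_n:=\frac1n\sum_{i=1}^n\delta_{\xi_i+Z_i/n}.
\]
Define $F_n$ in the same way. Then $\Phi_n=\int h(x,\cdot)\,d\mu^{\otimes n}$, where $h$ is a Gaussian convolution of a Lipschitz function, so $\Phi_n$ is smooth. Coupling the samples optimally shows that $\Phi_n$ has the same Lipschitz constant as $\Phi$.

The functions $\mu\mapsto\E\cW_1(\mu_n,\mu)$ are $2$-Lipschitz and tend to $0$ by the law of large numbers. So they tend to $0$ uniformly on the compact set $\cP_2^M$, and $\Phi_n\to\Phi$ uniformly on $\R^d\times\cP_2^M$. Also $\pa_x\Phi_n=\E\,\pa_x\Phi(x+Z_0/n,\mu_n)$ and $\E\|\mu_n\|_2^2\le2M^2+2d$. As $\pa_x\Phi$ is bounded, the gradients converge uniformly if $\pa_x\Phi$ is uniformly continuous on every $\R^d\times\cP_2^{M'}$, and locally uniformly in $x$ in any case.

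{\it Step 3.} Let $V$ be good, and let $t_1$ be the infimum of the $t$ such that $V$ is mild on $[t,T]$. Then $V$ is mild on $[t_1,T]$. Indeed, if $t_1<T$, take $t'>t_1$ close to $t_1$. The mild solution on $[t_1,t']$ with terminal value $V(t')$ equals $V$ on $(t_1,t']$ by uniqueness, and at $t_1$ by continuity.

Suppose $t_1>0$. By Theorem \ref{thm-mild}(iii), Step 2 applies to $\Phi=V(t_1)$. The classical solutions $V_n$ of Definition \ref{def-good} are mild, so near $t_1$ they are the solutions of Step 1. Their limit $V$ is therefore mild on an interval to the left of $t_1$. This contradicts the choice of $t_1$.
\end{proof}

\section{The weak solution of master equations}\label{sect-weak}

A weak solution of \eqref{FP} or \eqref{HJ} is a progressively measurable process that satisfies the equation almost surely after testing with any $\f\in C_c^\infty(\R^d)$. By the product rule and density, this is the same as testing with time dependent functions, as in \cite{MZ}. In \eqref{HJ} we ask that $v$ be almost surely locally square integrable in $(t,x)$.

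\begin{defn}\label{def-weak}
A function $V\in C^{0,1-}(\Theta)$ with $V(T)=G$ is a \emph{weak solution} if the following holds for all $t_0<t_1$ and every initial measure $\rho_{t_0}$. Equation \eqref{FP}, with the coupling \eqref{couple}, has a weak solution on $[t_0,t_1]$; and for each such solution, $u_t=V(t,\cdot,\rho_t)$ is a weak solution of \eqref{HJ} for some $v$.
\end{defn}

We use the It\^o-Wentzell formula for distributions \cite[Theorem 1.1]{Krylov}. Suppose that $d\eta=A\,dt+\Sigma\cdot dB^0$ weakly, and that $\sup_{|y|\le M}(|\la\f_y,\eta\ra|^2+|\la\f_y,A\ra|+|\la\f_y,\Sigma\ra|^2)$ is almost surely integrable in time for all $M$ and all test functions $\f$, where $\f_y:=\f(\cdot-y)$. Write $\eta^c_t:=\eta_t(\cdot+cB^0_t)$ for $c\in\R$. Then
\begin{equation}\label{IW}
d\eta^c=\big(A+c\dv\Sigma+\tfrac{c^2}2\Delta\eta\big)^c\,dt+(\Sigma+c\nabla\eta)^c\cdot dB^0 .
\end{equation}

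\begin{thm}\label{thm-weak}
A function $V\in C^{0,1-}(\Theta)$ is a weak solution if and only if it is a mild solution of \eqref{master}.
\end{thm}
\begin{proof}
{\it Step 1.} Write $\tilde\eta:=\eta^\beta$. We apply \eqref{IW} with $c=\beta$, and with $c=-\beta$ to go back. Equation \eqref{FP} is then equivalent to $\pa_t\tilde\rho=\frac12\Delta\tilde\rho-\dv(\tilde b\tilde\rho)$ holding almost surely in the sense of distributions. By Duhamel's formula, this says that \eqref{mF} holds almost surely.

Likewise, \eqref{HJ} is equivalent to
\begin{equation}\label{Nphi}
dN^\f_t=\int\f\,z_t\,dx\cdot dB^0_t,\qquad\text{where }N^\f_t:=\int\f\,\tilde u_t\,dx+\int_{t_0}^t\!\!\int\big(\tfrac12\Delta\f\,\tilde u_s+\f\tilde f_s\big)dx\,ds,
\end{equation}
for all test functions $\f$, with $z=\tilde v+\beta\nabla\tilde u$.

By localizing on the events $\{\|\rho_{t_0}\|_2\le M\}$, we may assume that $\|\rho_{t_0}\|_2$ is bounded. Then $\sup_t|N^\f_t|$ is square integrable by \eqref{mom}. All the $N^\f$ are martingales if and only if, for each $t$, the function $s\mapsto\E_t\tilde u_s$ almost surely solves the backward heat equation on $[t,t_1]$ with source $\E_t\tilde f_s$. These functions have linear growth. So by Duhamel's formula this is equivalent to \eqref{mB} holding almost surely for each $t$, with $w=u$ and $g=u_{t_1}$.

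{\it Step 2.} Let $V$ be a weak solution with Lipschitz constant $\Lambda$. Take $t_1-t_0\le\delta(\Lambda)$ and a deterministic initial measure $\mu$. By \eqref{Nphi}, the $N^\f$ are local martingales, hence martingales. By Step 1, $(u,\rho)$ satisfies almost surely the equations of an equilibrium with terminal cost $V(t_1)$. The estimates of Section \ref{sect-est} and Proposition \ref{prop-key}(a) hold almost surely when the equations do. Hence $V(t_0,\cdot,\mu)$ equals the value of the local mild solution with terminal cost $V(t_1)$. By concatenation, $V$ is mild on $[0,T]$.

{\it Step 3.} Let $V$ be mild. By Theorem \ref{thm-mild}(iii), Lemma \ref{lem-crit} and Step 1, the $V$-flow is the unique weak solution of \eqref{FP}. It is the flow of the equilibrium in Definition \ref{def-mild}. So each $N^\f$ is a martingale, say $dN^\f=Z^\f\cdot dB^0$. It remains to write $Z^\f$ as $\int\f z\,dx$. Put
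\[
z^h_t(x):=h^{-1}\E_t\big[\tilde u_{t+h}(x)B^{0,t}_{t+h}\big]\quad\text{for }t\le t_1-h,\qquad z^h_t:=0\quad\text{otherwise}.
\]
By \eqref{mom}, $\tilde u_{t+h}(x)$ differs from the $\cF_t$-measurable variable $V(t+h,x+\beta B^0_t,\rho_t)$ by at most $C(\sqrt h+|B^{0,t}_{t+h}|)$. Hence $|z^h|\le C$. Let $z$ be a weak-$*$ limit point as $h\to0$, among bounded progressively measurable fields. By the It\^o isometry,
\[
\int\f z^h_t\,dx=h^{-1}\E_t\int_t^{t+h}Z^\f_s\,ds+O(\sqrt h)\longrightarrow Z^\f_t\qquad\text{in }L^2(dt\times d\PP).
\]
Thus $Z^\f=\int\f z\,dx$, which is \eqref{Nphi}. The corresponding $v$ is bounded.
\end{proof}

\section{The weak-viscosity solution of master equations}\label{sect-visc}

Let $V\in C^{0,2-}(\Theta)$, let $\rho$ be the $V$-flow from $(t_0,\mu)$, and define $u,f$ by \eqref{couple}. By Step 1 of the last proof, $\rho$ is the unique weak solution of \eqref{FP}.

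The translated flows $\tilde\rho(\om)$ and $\tilde\rho(\om')$ are flows with $\beta=0$. Their drifts differ by at most $C\sup_s|\om_s-\om'_s|+C\cW_1(\tilde\rho_t(\om),\tilde\rho_t(\om'))$. By Lemma \ref{lem-forw} and Gronwall's lemma, $\rho_t$ is Lipschitz in $\om$. Together with \eqref{mom}, this shows that $u,\nabla u$ and $f$ are continuous in $(t,x,\om_{\cdot\wedge t})$.

Given $(t,x,\om)$ with $t<T$, put $X_s:=x+B^t_s+\beta B^{0,t}_s$ and evaluate all fields along $\om\otimes_tB^0$. For $\eta>0$, let
\[
\tau_\eta:=T\wedge\inf\{s>t:s-t+|B^t_s|+|B^{0,t}_s|\ge\eta\}.
\]
For a progressive process $\lambda$, let $\E^\lambda$ be the expectation after the Girsanov change which gives $B$ the drift $\lambda$. The jet $\underline\cJ_Lu(t,x,\om)$ is the set of $(a,z,z_0)$ such that, for some $\eta>0$, all stopping times $\tau\le\tau_\eta$ and all $|\lambda|\le L$,
\begin{equation}\label{jet}
u_t(x)\ge\E^\lambda\big[u_\tau(X_\tau)-a(\tau-t)-z\cdot B^t_\tau-z_0\cdot B^{0,t}_\tau\big].
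\end{equation}
The jet $\overline\cJ_Lu$ is defined by the opposite inequality. Fix any finite $R_0\ge\sup|\pa_xV|$.

\begin{defn}\label{def-visc}
The field $u$ is a \emph{viscosity solution} of \eqref{HJ} if, for some $L>0$ and at all $(t,x,\om)$ with $t<T$, the number $a+H(x,z)+F(x,\rho_t(\om))$ is nonnegative on $\underline\cJ_Lu$ and nonpositive on $\overline\cJ_Lu$, whenever $|z|\le R_0$.

A function $V\in C^{0,2-}(\Theta)$ with $V(T)=G$ is a \emph{weak-viscosity solution} if $u$ is a viscosity solution for every $(t_0,\mu)$.
\end{defn}

\begin{rem}\label{rem-visc}
The text of \cite{MZ} has no bound on $z$ and mentions only $t_0=0$. Both points must be corrected, as the case $H=|z|^2/2$, $F=G=0$ shows.

(i) For $u=0$ we have $(-L|z|,z,0)\in\overline\cJ_Lu$, and $-L|z|+|z|^2/2>0$ for large $z$. Without a bound on $z$, even the classical solution $V=0$ would be rejected. Theorem \ref{thm-visc} holds for every choice of $R_0$, and also for $R_0=\infty$ if $\pa_pH$ is bounded.

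(ii) Let $m_\mu$ be the mean of $\mu$. The function $V=(T-t)\big(\E|B_t|-\int|y-m_\mu|\mu(dy)\big)^+$ is nonzero, but by Jensen's inequality it vanishes along all its flows started at time $0$. So uniqueness fails if only $t_0=0$ is tested.
\end{rem}

We use the basic theorem of optimal stopping \cite[Appendix D]{KS}. If $\theta$ is a continuous adapted process on Wiener space with $\E\sup_t|\theta_t|<\infty$, then there are a martingale $N\ge\theta$ and a stopping time $\sigma$ with $N_\sigma=\theta_\sigma$. Here $N$ is the martingale part of the Snell envelope, and $\sigma$ is the first time at which the envelope meets $\theta$.

\begin{thm}\label{thm-visc}
A function $V\in C^{0,2-}(\Theta)$ is a weak-viscosity solution if and only if it is a mild solution of \eqref{master}.
\end{thm}
\begin{proof}
Let $\bar u$ be defined by \eqref{mB}, with $t_1=T$, $g=G(\cdot,\rho_T)$ and the above $f$. By dominated convergence, $\bar u$ is continuous in $(t,x,\om)$. So is $\nabla\bar u$ for $t<T$, since the part of its time integral over $[t,t+h]$ is uniformly $O(\sqrt h)$. By Lemma \ref{lem-dual}(ii),
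\begin{equation}\label{Dynkin}
\E^\lambda[\bar u_\tau(X_\tau)]-\bar u_t(x)=\E^\lambda\int_t^\tau(\lambda_s\cdot\nabla\bar u_s-f_s)(X_s)\,ds .
\end{equation}

{\it Step 1.} Let $V$ be mild, so that $u=\bar u$. Let $L$ bound $|\pa_pH|$ on $D_{R_0}$. Take $(a,z,z_0)\in\underline\cJ_Lu(t,x,\om)$ with $|z|\le R_0$, and put $p:=\nabla u_t(x)$. In \eqref{jet} and \eqref{Dynkin}, choose a constant $\lambda$ and $\tau=\tau_\eta$. Divide by $\E^\lambda[\tau-t]$ and let $\eta\to0$. This gives $\lambda\cdot(p-z)\le a+f_t(x)$ for all $|\lambda|\le L$. Hence
\[
a+H(x,z)+F(x,\rho_t)\ge a+f_t(x)-L|p-z|\ge0 .
\]
The argument for $\overline\cJ_Lu$ is symmetric.

{\it Step 2.} Let $V$ be a weak-viscosity solution. By Lemma \ref{lem-crit}, it suffices to show that $u_{t_0}=\bar u_{t_0}$. We take $t_0=0$ to simplify the notation. Suppose that $u_0>\bar u_0$ somewhere, and put
\[
\psi_t(x):=\e\big(|x-\beta\om_t|^2+(d+2)(T-t)\big),\qquad\theta_t:=\max_x\,(u_t-\bar u_t-\psi_t)(x).
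\]
For small $\e>0$ we have $\theta_0>0\ge\theta_T$. Since $u-\bar u$ is uniformly Lipschitz in $x$, the process $\theta$ is continuous and bounded by $C_\e(1+\sup_s|\om_s|)$.

Take $N$ and $\sigma$ as above. Since $\E\theta_\sigma=N_0\ge\theta_0>0$, we have $\PP(\sigma<T)>0$. For almost every $\om$, the process $N(\om\otimes_{\sigma(\om)}\cdot)$ is a martingale after $\sigma(\om)$ which dominates $\theta$ and starts from $\theta_\sigma(\om)$ \cite[Theorem 1.2.10]{SV}. Fix such an $\om$ with $t:=\sigma(\om)<T$, and let $x$ attain the maximum in $\theta_t(\om)$. Then $p:=\nabla u_t(x)=\nabla(\bar u_t+\psi_t)(x)$, and
\[
u_s(X_s)\le\bar u_s(X_s)+\psi_s(X_s)+N_s\quad\text{for }s\ge t,\qquad\text{with equality at }s=t.
\]
The Girsanov change does not affect $B^0$, so $N$ remains a martingale under $\E^\lambda$. The drift of $\psi_s(X_s)$ is $\lambda_s\cdot\nabla\psi_s(X_s)-2\e$. By \eqref{Dynkin} and continuity, for $\eta$ small, $\tau\le\tau_\eta$ and $|\lambda|\le L$,
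\begin{align*}
\E^\lambda[u_\tau(X_\tau)-p\cdot B^t_\tau]-u_t(x)&\le\E^\lambda\int_t^\tau\big[\lambda_s\cdot(\nabla\bar u_s+\nabla\psi_s-p)-f_s-2\e\big](X_s)\,ds\\
&\le-(f_t(x)+\e)\,\E^\lambda[\tau-t].
\end{align*}
Thus $(a,p,0)\in\underline\cJ_Lu(t,x,\om)$ with $a=-f_t(x)-\e$. But $a+H(x,p)+F(x,\rho_t)=-\e<0$, a contradiction. So $u_0\le\bar u_0$. The same argument for $\bar u-u$ and $\overline\cJ_Lu$ gives $u_0\ge\bar u_0$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop-smooth}. The idea is that an iterate of the map $\Gamma$ in \eqref{contr} is still a contraction in a weaker norm, in which $\Gamma$ is smooth.

We need It\^o's formula for conditional laws \cite[Theorem 4.17]{CD2}. Let $U$ have the regularity of a classical solution, with $\pa_tU$ of linear growth. Let $\rho$ be a flow from $(t,\mu)$ with a bounded drift $b$ that is uniformly Lipschitz in $x$, and let $X_s=x+B^t_s+\beta B^{0,t}_s$. Then
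\begin{equation}\label{Ito}
\E\,U(s,X_s,\rho_s)-U(t,x,\mu)=\E\int_t^s\big(\pa_t+\tfrac{1+\beta^2}2\Delta_x+\cM^{b_r}\big)U(r,X_r,\rho_r)\,dr,
\end{equation}
where $\cM^b$ is $\cM$ with $\pa_pH(y,\pa_xV)$ replaced by $b(y)$.

If $V$ is classical, then $V$ and $\pa_xV$ are Lipschitz in $(x,\mu)$. Along the $V$-flow, \eqref{Ito} and \eqref{master} give \eqref{DPP}. So $V$ is mild by Lemma \ref{lem-crit}. The converse takes five steps.

\medskip
{\it Step 1: norms.} Let $\|\cdot\|_{(k)}$ be the norm of $C^k_b(\R^d)$. For a signed measure $\nu$ of zero mass, put $|\nu|_-:=\sup\{\la\f,\nu\ra:\|\nabla\f\|_{(2)}\le1\}$, so that $|\mu-\mu'|_-\le\cW_1(\mu,\mu')$. For processes we also take the supremum over $(t,\om)$. Initial measures are deterministic here, so the convex set of admissible processes does not depend on them.

Call a map $h$ on a convex set \emph{regular} if there are multilinear maps $D^jh(a)$, $j\ge1$, defined on the completed span of the differences of points of the set and bounded uniformly in $a$, such that
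\[
D^jh(a')-D^jh(a)=D^{j+1}h(a)[a'-a]+O(|a'-a|^2)
\]
uniformly, for each $j\ge0$. Only differences need have finite norm. Compositions of regular maps are regular. If $\Phi$ is smooth, then $\mu\mapsto\Phi(\cdot,\mu)$ and $\mu\mapsto\pa_x\Phi(\cdot,\mu)$ are regular from $|\cdot|_-$ to $\|\cdot\|_{(3)}$, as one sees by integrating in one variable $y_i$ at a time.

We use the uniform contraction principle: if $\Psi$ is regular and is a contraction in $z$ uniformly in $a$, and if $z(a)=\Psi(a,z(a))$, then $z(\cdot)$ is regular. Indeed, $z(\cdot)$ is Lipschitz, so Taylor's formula gives $Dz=(I-D_z\Psi)^{-1}D_a\Psi$, and the right side can be differentiated repeatedly.

\medskip
{\it Step 2: $\rho\mapsto p=\nabla u[\rho]$ is regular from $|\cdot|_-$ to $\|\cdot\|_{(3)}$.} Let $\chi$ be smooth, compactly supported and equal to the identity on the ball of radius $R$. Then $p$ is the fixed point of the map which sends $p$ to
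\[
\E_t\Big[Q_{t,t_1}\pa_x\Phi(\cdot,\rho_{t_1})+\int_t^{t_1}\Big(Q_{t,s}\big[\pa_xF(\cdot,\rho_s)+\pa_xH(\cdot,0)\big]+\nabla Q_{t,s}\big[H(\cdot,\chi(p_s))-H(\cdot,0)\big]\Big)ds\Big].
\]
The last bracket is bounded. For $j\ge1$, its $j$-th derivative in $x$ is bounded by $K\|\nabla^jp_s\|$ plus a function of the lower derivatives of $p_s$. By \eqref{heat}, we can therefore choose $\kappa$, and then $R_0,\dots,R_3$ in turn, so that the convex set $\{\|\nabla^jp_t\|\le R_je^{\kappa(t_1-t)},\ 0\le j\le3\}$ is invariant. On this set the map is regular in $(\rho,p)$. It is a contraction in $p$ for the norm $\sup_{t,\om}e^{\kappa't}\|p_t\|_{(3)}$ when $\kappa'$ is large. Step 1 gives the claim.

\medskip
{\it Step 3: $(\mu,\rho)\mapsto\Gamma\rho$ is regular for $|\cdot|_-$.} By Step 2, the drift $b=\pa_pH(\cdot,p)$ is bounded in $C^3_b$ and is a regular function of $\rho$. Iterating \eqref{mF} expresses the flow as a series whose $n$-th term is linear in $\mu$ and $n$-linear in $b$. Since
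\[
\|b\cdot\nabla Q_{s,t}\f\|_{(3)}\le C(t-s)^{-1/2}\|b\|_{(3)}\|\nabla\f\|_{(2)},
\]
the term of order $n\ge1$ has norm at most $C^n/\sqrt{n!}$ as a multilinear form in $b$. This holds both when $\mu$ is a probability measure and when it is replaced by $\nu$ with $|\nu|_-\le1$. So the series may be differentiated term by term.

\medskip
{\it Step 4: regularity of $V$.} Step 2 and Lemma \ref{lem-forw} give $\mathbf d(\Gamma\rho,\Gamma\rho')\le C|\rho-\rho'|_-$, where $C$ now depends on higher derivatives of the data. By \eqref{contr},
\[
|\Gamma^{n+1}\rho-\Gamma^{n+1}\rho'|_-\le2^{-n}C|\rho-\rho'|_- .
\]
So an iterate of $\Gamma$ is a contraction for $|\cdot|_-$, on the same interval of length $\delta$. By Step 1, the equilibrium flow is a regular function of $\mu$. By Step 2 and \eqref{DPP}, so is $\mu\mapsto V(t_0,\cdot,\mu)$ for the norm $\|\cdot\|_{(3)}$, with bounds independent of $t_0$. Also $\pa_xV$ is bounded in $C^3_b$.

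For the norm $|\cdot|_-$, the map $y\mapsto\delta_y$ has two bounded Lipschitz derivatives. The linear functional derivatives of $V$ are $DV[\delta_y-\delta_0]$ and $D^2V[\delta_y-\delta_0,\delta_{y'}-\delta_0]$. The Lions derivatives are obtained by differentiating them in $y$ and $y'$ \cite[Proposition 5.48]{CD1}. Thus all the derivatives in $(x,\mu)$ required of a classical solution exist, and they are bounded and Lipschitz uniformly in $t$. They are continuous in $t$, being uniform limits of finite differences of $V$.

\medskip
{\it Step 5: the equation.} Apply \eqref{Ito} to the time independent function $V(s,\cdot,\cdot)$, along the equilibrium from $(t,\mu)$. By \eqref{DPP},
\[
V(s,x,\mu)-V(t,x,\mu)=-\E\int_t^s\Big[\big(\tfrac{1+\beta^2}2\Delta_x+\cM^{b_r}\big)V(s,X_r,\rho_r)+f_r(X_r)\Big]dr .
\]
Divide by $s-t$ and let $s\downarrow t$. The right derivative of $V$ in $t$ exists and equals the continuous function $-[\frac{1+\beta^2}2\Delta_xV+\cM V+H(x,\pa_xV)+F]$. Since $V$ is continuous, it is $C^1$ in $t$ and satisfies \eqref{master}. \qed

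\end{document}
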